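# Floquet description of the quantum noise and sensitivity limit of Voigt-effect vector magnetometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Floquet description of Voigt-effect optically pumped magnetometers from the mean signal to its quantum noise. The variance of any lock-in output is obtained exactly for any number of atoms, including shot noise, spin noise and probe back-action. For large ensembles and aligned or axially symmetric input states, we then determine the best three-axis sensitivity over all pumping profiles, applied fields, probe strengths and linear filters. It is fixed by the second and fourth spin moments of the input state, and a periodic pump–probe sequence approaches it arbitrarily closely. For $F=1,2,3$ we prove that $|F,0\rangle$ is optimal among all states. For $F=4$ the stretched state is within 2.6% of the optimum. At equal relaxation rate, and for every integer $F$, the attainable variance is at least a factor $3/2$ below that of any Faraday readout in the same model.

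## I. Introduction

Optically pumped magnetometers (OPMs) are among the most sensitive field sensors available, with uses from biomagnetism to tests of fundamental physics [1]. Most of them detect spin orientation through Faraday rotation. Others use spin alignment [2], and the Voigt rotation of aligned atoms dressed by a radio-frequency (rf) field gives all three field components with one probe beam [3].

Marin Florez and Pyragius [4] described this vector magnetometer through a Floquet expansion of the first and second spin moments, valid for any periodic pump. Their theory gives the mean signal. They left the noise and the sensitivity limit open, noting that both require the fourth moments.

Other work covers parts of that problem. Alignment noise has been calculated for unpolarized atoms in a static field [5] and for pumped atoms subject to injected magnetic noise [6]. Projection noise has been calculated for continuously pumped Faraday magnetometers without back-action [7], and Floquet methods give the spectra of linearized periodic systems [8]. Attainable limits under continuous measurement are known for a single field component, both for spin-1/2 ensembles [9] and for a multilevel sensor decaying to one ground state [10]. General bounds for noisy metrology [11] allow arbitrary measurements, so they do not determine what a birefringence probe can reach. To our knowledge, the three-axis limit of such a probe has not been found.

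In this paper we obtain the noise and then that limit. For $N$ atoms with gyromagnetic ratio $g$ and relaxation rate $\gamma$, measured for a time $T$, it is

$$\delta B_x^2+\delta B_y^2+\delta B_z^2=\frac{9\gamma}{g^2NT\,j(\rho_{\rm in})},$$

where $j$ is an explicit function of the input state. For the level $F=2$ studied in Ref. [4], its maximum is $120/19$.

Section II defines the measurement and Sec. III treats spin moments of any order. Section IV derives the noise, and Sec. V the limit and a sequence that approaches it. Section VI optimizes the input state, and Sec. VII concludes.

## II. Dispersive optical measurements

Consider $N$ atoms of spin $F\ge1$. We set $\hbar=1$, $d=2F+1$ and $X=F(F+1)$. A hat denotes a sum over atoms, $\hat A=\sum_n A^{(n)}$.

The Voigt signal is proportional to $Q=F_x^2-F_y^2$. We model the probe as a quantum nondemolition measurement of $\hat Q$ [12], with record

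$$dy=\frac{\langle\hat Q\rangle}{N}\,dt+\frac{dW}{2\sqrt{\eta MN}}.\tag{1}$$

Here $dW$ is a Wiener increment and $\eta$ is the detection efficiency. The rate $M(t)\ge0$ is proportional to the probe power and to the optical depth. As in Ref. [4], vector light shifts and the mean tensor light shift are omitted.

A lock-in amplifier, or any other linear filter, returns

$$Z=\int_0^T w(t)\,dy(t),\tag{2}$$

with $w$ equal to $\sqrt M$ times a bounded function.

Let $\mathbf b=g\,\delta\mathbf B$ be the small unknown field. Take three outputs $Z_i$ whose response matrix $R_{il}=\partial\,\mathrm E[Z_i]/\partial b_l$ at $\mathbf b=0$ is invertible for $N\to\infty$. Error propagation defines the sensitivity matrix

$$\mathcal S=\lim_{N\to\infty}NT\,R^{-1}\,\mathrm{Cov}(\mathbf Z)\,R^{-\mathsf T},\tag{3}$$

so that $\sum_i\delta B_i^2=\operatorname{tr}\mathcal S/(g^2NT)$ to leading order in $N$. The limit is taken at fixed $M(t)$.

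## III. Spin dynamics with optical pumping and relaxation

### A. Master equation

Without the probe, each atom evolves with the generator

$$\ell_t\rho=-i[(\boldsymbol\Omega(t)+\mathbf b)\cdot\mathbf F,\rho]-\gamma\Big(\rho-\frac{\operatorname{tr}\rho}{d}\,I\Big)-r(t)\,(\rho-\rho_{\rm in}\operatorname{tr}\rho).\tag{4}$$

The vector $\boldsymbol\Omega(t)$ contains all known static and rf fields. Relaxation replaces the atomic state by the unpolarized one at rate $\gamma>0$. The pump replaces it by $\rho_{\rm in}$ at rate $r(t)\ge0$.

With $\gamma=2\Gamma$ and $r=2\Gamma_p$, Eq. (4) reproduces the second-moment equation solved in Ref. [4], for the equal rates $\Gamma_i=\Gamma$ used there. The first moments then also decay at $\gamma+r$, twice the rate assigned to them in Ref. [4]. This is forced by $F_xF_y-F_yF_x=iF_z$.

With the probe, the state of the ensemble obeys [13]

$$d\varrho=\Big(\sum_n\ell_t^{(n)}\varrho-\frac{M}{2N}[\hat Q,[\hat Q,\varrho]]\Big)dt+\sqrt{\frac{\eta M}{N}}\big(\{\hat Q,\varrho\}-2\langle\hat Q\rangle\varrho\big)dW.\tag{5}$$

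The atoms start unpolarized. A *protocol* is any choice of bounded, piecewise continuous functions $\boldsymbol\Omega,r,M$ and filters $w_i$, independent of $N$ and of the record.

### B. Floquet expansion for moments of any order

Let $U(t,s)$ be the rotation generated by the fields between times $s$ and $t$. The solution of $\dot\rho=\ell_t\rho$ is

$$\rho(t)=\frac Id+\int_0^t ds\,r(s)\,e^{-\int_s^t(\gamma+r)}\Big(U(t,s)\rho_{\rm in}U^\dagger(t,s)-\frac Id\Big).\tag{6}$$

The weights integrate to less than one. Hence $\rho(t)$ is always a mixture of the unpolarized state and rotated copies of $\rho_{\rm in}$.

Rotations do not mix multipoles of different rank [2,14]. In a real orthonormal basis, the $2k+1$ moments of rank $k\ge1$ obey

$$\dot{\mathbf q}_k=(G_k-\gamma-r)\,\mathbf q_k+r\,\mathbf q_k^{\rm in},\tag{7}$$

where $G_k(t)$ is the antisymmetric rotation generator, of norm $k|\boldsymbol\Omega|$. A product of $n$ spin components contains only ranks $k\le n$, so Eq. (7) gives moments of every order.

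For controls of period $2\pi/\omega$, write $r=\sum_n r^{(n)}e^{in\omega t}$, and similarly for the other periodic quantities. Define

$$[\mathbb A_k(\nu)]_{nm}=[\gamma+i(\nu+n\omega)]\delta_{nm}+r^{(n-m)}-G_k^{(n-m)}.\tag{8}$$

The harmonics of the steady state are $\mathbb A_k(0)^{-1}f$, where $f^{(n)}=r^{(n)}\mathbf q_k^{\rm in}$. Appendix A shows that every truncation $|n|\le K$ is invertible, and that the root-mean-square error of the truncated solution is at most

$$\frac{(1+\Lambda/\gamma)(2+\Lambda/\gamma)}{(K+1)\,\omega}\,\|f\|,\qquad \Lambda=\sup_t\,(r+k|\boldsymbol\Omega|).\tag{9}$$

## IV. Fourth moments and the noise of the signal

### A. Noise of a lock-in output

Averaged over the record, one atom evolves exactly with the generator

$$\tilde\ell_t=\ell_t-\frac{M}{2N}[Q,[Q,\cdot\,]].$$

To each filter we associate the one-atom operator $A(t)$ that solves the backward equation

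$$-\dot A=\tilde\ell_t^\dagger A+w(t)\,Q,\qquad A(T)=0.\tag{10}$$

It describes how a disturbance at time $t$ affects the final output. Appendix B shows that, for every $N$,

$$\frac{\partial\,\mathrm E[Z]}{\partial b_i}=\int_0^T\langle i[F_i,A]\rangle\,dt,\tag{11}$$

$$N\operatorname{Var}Z=\operatorname{Var}_{I/d}A(0)+\int_0^T\Big[\frac{w^2}{4\eta M}+\gamma\,n_{I/d}(A)+r\,n_{\rho_{\rm in}}(A)+\frac{M}{N^2}\langle\hat L^2\rangle\Big]dt.\tag{12}$$

Here $L=i[Q,A]$ and

$$n_\chi(A)=\langle(A-\operatorname{tr}\chi A)^2\rangle+\operatorname{Var}_\chi A,$$

and brackets refer to the averaged state at time $t$.

The four terms of the integrand are shot noise, relaxation noise, pump noise and back-action. Each is nonnegative. No Gaussian or rotating-wave approximation has been made.

### B. Large ensembles

We use the rank-2 basis

$$(Q_\mu)=\Big(\{F_y,F_z\},\ \{F_z,F_x\},\ \{F_x,F_y\},\ F_x^2-F_y^2,\ \tfrac{3F_z^2-X}{\sqrt3}\Big).$$

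It satisfies $\operatorname{tr}(Q_\mu Q_\nu)/d=v_0\delta_{\mu\nu}$, with $v_0=X(4X-3)/15$. For a state $\rho$, define $q_\mu=\langle Q_\mu\rangle$ and

$$C_{\mu i}=\langle i[F_i,Q_\mu]\rangle,\qquad V_{\mu\nu}=\tfrac12\langle\{Q_\mu,Q_\nu\}\rangle,\qquad \mathcal W=V+v_0I.\tag{13}$$

The matrix $C$ is linear in the second moments. The matrix $V$ contains the fourth moments and involves only ranks 0, 2 and 4.

The averaged two-atom state also obeys a closed equation, in which the probe enters with coefficient $M/N$. It therefore equals $\rho\otimes\rho+O(1/N)$ on $[0,T]$, with $\rho$ given by Eq. (6). It follows that $\langle\hat L^2\rangle/N^2\to\langle L\rangle^2$.

In the same limit, $A$ becomes $\sum_\mu\alpha_\mu Q_\mu$ plus a multiple of the identity, which drops out of Eqs. (11) and (12). With $\mathbf u=(0,0,0,1,0)^{\mathsf T}$ we obtain

$$-\dot{\boldsymbol\alpha}=(G_2^{\mathsf T}-\gamma-r)\boldsymbol\alpha+w\,\mathbf u,\qquad \boldsymbol\alpha(T)=0,\tag{14}$$

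$$\frac{\partial\,\mathrm E[Z]}{\partial b_i}=\int_0^T(\boldsymbol\alpha^{\mathsf T}C)_i\,dt,\qquad N\operatorname{Var}Z=v_0|\boldsymbol\alpha(0)|^2+\int_0^T\Big[\frac{w^2}{4\eta M}+\boldsymbol\alpha^{\mathsf T}D\boldsymbol\alpha\Big]dt.\tag{15}$$

The diffusion matrix is a sum of three positive semidefinite terms,

$$D=\gamma\mathcal W+r\big(V+V_{\rm in}-\mathbf q\mathbf q_{\rm in}^{\mathsf T}-\mathbf q_{\rm in}\mathbf q^{\mathsf T}\big)+M\boldsymbol\kappa\boldsymbol\kappa^{\mathsf T},\qquad \kappa_\mu=\langle i[Q,Q_\mu]\rangle.\tag{16}$$

We call a state *aligned* if it has no multipoles of odd rank, or equivalently if it is invariant under time reversal. By Eq. (6), an aligned input gives an aligned state at all times. The operators $i[Q,Q_\mu]$ are odd under time reversal, so $\boldsymbol\kappa=0$.

Back-action therefore vanishes for aligned atoms, for any drive and any $M$. The mechanism is that of two oppositely oriented ensembles [15], realized here in a single cell.

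### C. Floquet expansion of the noise spectrum

Take periodic controls, constant $M$, and $w=\sum_n w_ne^{i(\nu+n\omega)t}$. Transients decay at a rate of at least $\gamma$. Away from the endpoints, Eq. (14) gives the harmonics $\alpha=\mathbb A_2(\nu)^{-\dagger}\mathbb Uw$, where $\mathbb U_{nm}=\mathbf u\,\delta_{nm}$.

Applying Eq. (15) to the real and imaginary parts of $Z$ gives $N\operatorname{Var}Z/T\to w^\dagger\mathbb P(\nu)w$ as $T\to\infty$, with

$$\mathbb P(\nu)=\frac{1}{4\eta M}+\mathbb U^\dagger\mathbb A_2(\nu)^{-1}\,\mathbb D\,\mathbb A_2(\nu)^{-\dagger}\mathbb U,\qquad \mathbb D_{nm}=D^{(n-m)}.\tag{17}$$

This matrix contains the noise of all harmonics and their cross-correlations. For aligned atoms it requires only Floquet blocks of sizes 5 and 9, whatever the value of $F$.

Let $c_i$ collect the harmonics of column $i$ of $C(t)$. The signal harmonics respond to $b_i$ as $h_i=\mathbb U^\dagger\mathbb A_2(0)^{-1}c_i$. By weighted least squares, the best periodic filters are $w_i=\mathbb P(0)^{-1}h_i$, and at long times they give

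$$(\mathcal S^{-1})_{il}=h_i^\dagger\,\mathbb P(0)^{-1}h_l.\tag{18}$$

Equation (18) is the sensitivity of a given periodic drive, such as the dressed configuration of Ref. [4] in its steady state.

## V. Sensitivity limit

### A. Bound for arbitrary pumping and driving

We now allow any protocol, periodic or not. Define

$$J(\rho)=C^{\mathsf T}(V+v_0I)^{-1}C,\qquad j(\rho)=\operatorname{tr}J(\rho).\tag{19}$$

This resembles the moment matrix of multiparameter squeezing [16]. The additional term $v_0I$ is the noise of the unpolarized atoms supplied by relaxation.

Completing the square gives, for any $\boldsymbol\xi\in\mathbb R^3$,

$$\boldsymbol\xi^{\mathsf T}J\boldsymbol\xi=\max_{\boldsymbol\alpha}\big[2\boldsymbol\alpha^{\mathsf T}C\boldsymbol\xi-\boldsymbol\alpha^{\mathsf T}\mathcal W\boldsymbol\alpha\big].\tag{20}$$

The bracket is affine in $\rho$, so $J$ is convex in $\rho$ in the matrix order. Also $J(I/d)=0$, and a rotation $O$ of the state sends $J$ to $OJO^{\mathsf T}$. Equation (6) then implies that, for some probability measure $\mu$ on rotations,

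$$\frac1T\int_0^TJ(\rho(t))\,dt\ \le\ J_\mu\equiv\int O\,J(\rho_{\rm in})\,O^{\mathsf T}d\mu(O).\tag{21}$$

Let $\mathcal C=\lim N\operatorname{Cov}(\mathbf Z)$, which is positive definite because of shot noise. Consider the output $\boldsymbol\zeta\cdot\mathbf Z$ and its function $\boldsymbol\alpha(t)$. We use Eq. (20), then $D\ge\gamma\mathcal W$ together with Eqs. (15) and (21):

$$2\boldsymbol\zeta^{\mathsf T}R\boldsymbol\xi=2\int_0^T\!\boldsymbol\alpha^{\mathsf T}C\boldsymbol\xi\,dt\le\int_0^T\!\Big[\gamma\,\boldsymbol\alpha^{\mathsf T}\mathcal W\boldsymbol\alpha+\frac{\boldsymbol\xi^{\mathsf T}J\boldsymbol\xi}{\gamma}\Big]dt\le\boldsymbol\zeta^{\mathsf T}\mathcal C\boldsymbol\zeta+\frac T\gamma\,\boldsymbol\xi^{\mathsf T}J_\mu\boldsymbol\xi.\tag{22}$$

Choosing $\boldsymbol\zeta=\mathcal C^{-1}R\boldsymbol\xi$ gives $R^{\mathsf T}\mathcal C^{-1}R\le TJ_\mu/\gamma$. Since $\operatorname{tr}\mathcal S\,\operatorname{tr}\mathcal S^{-1}\ge9$, every protocol satisfies

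$$\mathcal S^{-1}\le\frac{J_\mu}{\gamma},\qquad \operatorname{tr}\mathcal S\ge\frac{9\gamma}{j(\rho_{\rm in})}.\tag{23}$$

These bounds hold for every input state and every $T$.

### B. A pump–probe sequence that approaches the bound

Let $\rho_{\rm in}$ be aligned. The sequence reads the atoms both before and after a free evolution, as in entanglement-assisted and stroboscopic magnetometry [17].

Five rotated copies of $Q$ span the rank-2 operators, namely $Q_1$, $Q_2$, $Q_3$, $F_y^2-F_z^2$ and $F_z^2-F_x^2$. Each is read by a short probe pulse placed between a field pulse and its inverse. With $w\propto M$, a pulse of total weight one adds shot noise $\epsilon=(4\eta\int M\,dt)^{-1}$. A group of five pulses can thus read any combination $\sum_\mu a_\mu Q_\mu$.

One cycle has four steps:

1. A pump pulse prepares $\rho_{\rm in}$, and a field pulse rotates it by $O$.
2. A probe group is recorded with weight $-p\,\mathbf a$, where $p=e^{-\gamma\tau}$.
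3. The atoms evolve for a time $\tau$ with $\boldsymbol\Omega=r=M=0$.
4. A second probe group is recorded with weight $\mathbf a$.

We let the pulse durations tend to zero at fixed areas, and then let the pump area tend to infinity. Equations (7), (14) and (15) converge in this limit, so finite pulses approximate it arbitrarily well.

During step 3, Eq. (14) gives $\boldsymbol\alpha(s)=e^{-\gamma(\tau-s)}\mathbf a$. The weight in step 2 cancels $\boldsymbol\alpha$ at earlier times. The pump therefore adds no noise, and different cycles are uncorrelated. Back-action is absent because $\boldsymbol\kappa=0$.

Let $C$ and $V$ refer to the rotated input state. During step 3,

$$C(s)=e^{-\gamma s}C,\qquad V(s)=e^{-\gamma s}V+(1-e^{-\gamma s})v_0I.$$

Integrating Eq. (15), one cycle contributes

$$\text{response}=\tau p\,\mathbf a^{\mathsf T}C,\qquad N\operatorname{Var}=(1-p)\,\mathbf a^{\mathsf T}(pV+v_0I)\,\mathbf a+O(\epsilon).\tag{24}$$

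For the three outputs we take $\mathbf a$ to be the three columns of $\mathcal W^{-1}C$. Writing $J_O=OJ(\rho_{\rm in})O^{\mathsf T}$, the cycle adds $\tau pJ_O$ to $R$ and $\gamma\tau J_O+O(\tau^2)+O(\epsilon)$ to $\mathcal C$.

Now repeat a finite list of rotations periodically, and let $\mu$ be the uniform measure on the list. As $\tau\to0$ and $\epsilon/\tau\to0$, we have $R\to TJ_\mu$ and $\mathcal C\to\gamma TJ_\mu$. Hence $\mathcal S\to\gamma J_\mu^{-1}$ whenever $J_\mu$ is invertible.

Finite lists approximate any $J_\mu$, so the matrix bound (23) describes the whole trade-off between the three axes. The three cyclic permutations of the principal axes of $J(\rho_{\rm in})$ give $J_\mu=(j/3)I$.

An oriented input with an axis of symmetry can be reduced to this case. After the pump pulse, apply a $\pi$ pulse about a transverse axis and then a second pump pulse of area $\ln2$. The resulting equal mixture of $\rho_{\rm in}$ and its inverted copy is aligned. Its even multipoles, and hence $J$, are unchanged.

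We conclude that, for every aligned or axially symmetric input with $j(\rho_{\rm in})>0$,

$$\boxed{\ \inf_{\rm protocols}\operatorname{tr}\mathcal S=\frac{9\gamma}{j(\rho_{\rm in})}\ }\tag{25}$$

## VI. Results

### A. Aligned and oriented states

For a state symmetric about $z$, only $Q_1$ and $Q_2$ respond to a rotation. By symmetry, their block of $V$ is proportional to the identity and decouples from the rest. Using $2Q_2=F_+(2F_z+1)+F_-(2F_z-1)$, we find

$$J=\frac{c^2}{v+v_0}\operatorname{diag}(1,1,0),\quad c=3\langle F_z^2\rangle-X,\quad v=\frac X2+\Big(2X-\frac52\Big)\langle F_z^2\rangle-2\langle F_z^4\rangle.\tag{26}$$

For integer $F$, the state $|F,0\rangle$ gives $j_0$. The state $|F,F\rangle$ and the stretched mixture of $|F,\pm F\rangle$ both give $j_F$, where

$$j_0=\frac{60F(F+1)}{8F(F+1)+9},\qquad j_F=\frac{60F(2F-1)}{4F^2+40F-9}.\tag{27}$$

For $F=2$ these are the three inputs of Ref. [4], whose mean signals have equal magnitude. Their fourth moments distinguish them, with $v=3$ for $|2,0\rangle$ and $v=9$ for the other two. The limits on $\operatorname{tr}\mathcal S$ are $57\gamma/40$ and $87\gamma/40$, respectively. No choice of duty cycle, rf amplitude or pump phase can go below these values.

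### B. Optimization

Consider first axially symmetric inputs and integer $F$. By convexity, the maximum of $j$ occurs at some state $|F,m\rangle$.

As a function of $m^2\in[0,F^2]$, the quantity $c$ is affine and $v+v_0$ is positive and concave. Thus $c^2/(v+v_0)$ is convex, and its maximum lies at an endpoint. From Eq. (27), $j_F-j_0$ has the sign of $2F-7$. The best axial state is therefore $|F,0\rangle$ for $F\le3$ and the stretched state for $F\ge4$.

Appendix C removes the assumption of symmetry for $F\le4$. Over all density matrices,

$$\max_\rho j=j_0\quad(F=1,2,3),\qquad \frac{336}{43}\le\max_\rho j\le\frac{4800}{599}\quad(F=4).\tag{28}$$

The two values for $F=4$ differ by less than 2.6%. These four spins cover the ground hyperfine levels of $^{85}$Rb, $^{87}$Rb and $^{133}$Cs. The usefulness of $m=0$ states for rotation sensing is familiar from twin-Fock interferometry [18].

| $F$ | $j_0$ | $j_F$ | Faraday bound, Eq. (30) |
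|---|---|---|---|
| 1 | **24/5** | 12/7 | 3 |
| 2 | **120/19** | 120/29 | 4 |
| 3 | **48/7** | 300/49 | 9/2 |
| 4 | 1200/169 | **336/43** | 24/5 |

### C. 3D vector operation

For an axial input, the sequence of Sec. V B needs only two probe pulses per group, with the symmetry axis placed along $x$, $y$ and $z$ in turn. Each field component is then measured in two cycles out of three. The shot-noise term in Eq. (24) is $(1+p^2)\epsilon$, so at finite $\tau$ and $\epsilon$

$$\operatorname{tr}\mathcal S=\frac{9\,[(1-p)(pv+v_0)+(1+p^2)\epsilon]}{2\tau p^2c^2}.\tag{29}$$

With $\gamma\tau\propto\sqrt\epsilon$, the relative excess over Eq. (25) is $O(\sqrt\epsilon)$. For $|2,0\rangle$, the values $p=0.9$ and $\epsilon=0.1$ give $\operatorname{tr}\mathcal S\simeq1.89\gamma$, compared with the limit $1.425\gamma$.

The derivation of Eq. (23) also applies to a Faraday probe, with $Q$ replaced by $F_z$ and the $Q_\mu$ by the three spin components. In that case $\mathcal W\ge(X/3)I$ and $\operatorname{tr}C^{\mathsf T}C=2|\langle\mathbf F\rangle|^2\le2F^2$. Every input state therefore obeys

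$$j_{\rm Faraday}\le\frac{6F}{F+1}.\tag{30}$$

For $F=1,2,3$, the value $j_0$ exceeds this bound by the factors $8/5$, $30/19$ and $32/21$. For $F\ge4$, the value $j_F$ exceeds it by more than $3/2$, because $28F^2-100F+7>0$.

At equal $N$, $T$ and $\gamma$, the Voigt limit is thus at least a factor $3/2$ lower in variance for every integer $F$. The finite-strength example above is already below the Faraday bound of $2.25\gamma$ for $F=2$.

## VII. Conclusions

We have completed the Floquet description of the Voigt magnetometer with its quantum noise, and found its three-axis sensitivity limit. The limit depends on the input state only through $j=\operatorname{tr}C^{\mathsf T}(V+v_0I)^{-1}C$. It can be approached because time-reversal symmetry allows all five alignment components to be read without back-action. For $F=2$ the best input is $|2,0\rangle$, and the limit is

$$\sum_i\delta B_i^2=\frac{57\,\gamma}{40\,g^2NT}.$$

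These results concern linear filters without feedback, the replacement model of Eq. (4) and an ideal probe. We have not treated spin exchange or an increase of $\gamma$ with probe power, so approaching the limit in practice requires a large optical depth. The exact optimum over non-axial states remains open for $F\ge4$.

## Appendix A: Convergence of the Floquet expansion

In the time domain, $\mathbb A_k(0)=d/dt+\gamma+r-G_k$ acts on periodic functions with the root-mean-square norm. Both $d/dt$ and $G_k$ are anti-Hermitian, and $r\ge0$. Hence $\operatorname{Re}\langle x,\mathbb A_kx\rangle\ge\gamma\|x\|^2$. The operator and all its truncations therefore have inverses of norm at most $1/\gamma$, and the same holds for every real $\nu$.

Let $P$ project on $|n|\le K$, and let $x$ and $x_K$ be the exact and truncated solutions. Subtracting their equations gives

$$P\mathbb A_kP\,(x_K-Px)=P(r-G_k)(1-P)x,$$

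so that $\|x-x_K\|\le(1+\Lambda/\gamma)\|(1-P)x\|$. Moreover,

$$\|(1-P)x\|\le\frac{\|\dot x\|}{(K+1)\omega},\qquad \|\dot x\|\le\|f\|+(\gamma+\Lambda)\|x\|\le\Big(2+\frac\Lambda\gamma\Big)\|f\|.$$

Together these give Eq. (9).

## Appendix B: Response and variance of a filtered signal

Let $\mathcal L_t$ be the deterministic part of Eq. (5), $\mathcal P(t,s)$ its propagator and $\bar\varrho$ the averaged state. For $t\ge s$, the standard correlation function of a continuous measurement [13] reads

$$\mathrm E[\dot y(t)\dot y(s)]=\frac{\delta(t-s)}{4\eta MN}+\frac{1}{2N^2}\operatorname{Tr}\big[\hat Q\,\mathcal P(t,s)\{\hat Q,\bar\varrho(s)\}\big].\tag{B1}$$

The commutator of two one-body sums is again a one-body sum, so $\mathcal L_t^\dagger\hat A=\sum_n(\tilde\ell_t^\dagger A)^{(n)}$. The solution of Eq. (10) therefore satisfies

$$\hat A(s)=\int_s^Tw(t)\,\mathcal P^\dagger(t,s)\hat Q\,dt.$$

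It follows that $\mathrm E[Z]=\langle\hat A(0)\rangle/N$ and

$$\mathrm E[Z^2]=\int_0^T\frac{w^2}{4\eta MN}\,dt+\frac1{N^2}\int_0^Tw\,\langle\{\hat A,\hat Q\}\rangle\,dt.\tag{B2}$$

Introduce Lindblad's dissipation function [19],

$$\Delta(\hat A)=\mathcal L_t^\dagger(\hat A^2)-\{\hat A,\mathcal L_t^\dagger\hat A\}.$$

Equation (10) gives

$$\frac{d}{dt}\langle\hat A^2\rangle=\langle\Delta(\hat A)\rangle-w\,\langle\{\hat A,\hat Q\}\rangle.$$

We integrate this with $\hat A(T)=0$ and substitute in Eq. (B2). Since the initial state is a product,

$$N\operatorname{Var}Z=\operatorname{Var}_{I/d}A(0)+\int_0^T\Big[\frac{w^2}{4\eta M}+\frac{\langle\Delta(\hat A)\rangle}{N}\Big]dt.\tag{B3}$$

The function $\Delta$ is additive over the terms of the generator:

- Hamiltonian terms contribute zero.
- The probe contributes $(M/N)(i[\hat Q,\hat A])^2=(M/N)\hat L^2$.
- A replacement by $\chi$ at unit rate acts as $A\mapsto\operatorname{tr}\chi A-A$. Cross terms between different atoms cancel, and each atom contributes $(A-\operatorname{tr}\chi A)^2+\operatorname{Var}_\chi A$.

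Inserting these terms in Eq. (B3) proves Eq. (12).

For the response, $\rho'=\partial\rho/\partial b_i$ obeys $\dot\rho'=\tilde\ell_t\rho'-i[F_i,\rho]$ with $\rho'(0)=0$. Therefore

$$\frac d{dt}\operatorname{tr}(A\rho')=\langle i[F_i,A]\rangle-w\operatorname{tr}(Q\rho').$$

Both boundary terms vanish on integration, which proves Eq. (11).

## Appendix C: Optimization over all input states

Rotate the state so that its symmetrized second moments are diagonal. Write $\langle F_i^2\rangle=Xx_i$, with $x_i\ge0$ and $\sum_i x_i=1$. Set $\delta_1=x_2-x_3$ and cyclically, and $\beta=v_0/X=(4X-3)/15$.

For $A=\sum_\mu\alpha_\mu Q_\mu$, let $g_i=\langle i[F_i,A]\rangle$. In this frame, a rotation about axis $i$ changes only $\langle Q_i\rangle$ to first order, so $g_i=\pm2X\delta_i\alpha_i$. Combining this with the Cauchy–Schwarz inequality gives two bounds,

$$g_i^2\le4X^2\delta_i^2|\boldsymbol\alpha|^2,\qquad g_i^2\le4Xx_i\,\boldsymbol\alpha^{\mathsf T}V\boldsymbol\alpha.$$

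For any real $\lambda_i$, apply the first bound to $2\lambda_ig_i$ and the second to $2(1-\lambda_i)g_i$. This gives

$$2g_i\le4X\Big[(1-\lambda_i)^2x_i+\frac{\lambda_i^2\delta_i^2}{\beta}\Big]+\boldsymbol\alpha^{\mathsf T}\mathcal W\boldsymbol\alpha.$$

By Eq. (20), the first term bounds $J_{ii}$. Sum over $i$, put $\lambda_i=s\,y_i$ and minimize over $s$. For any $y$ with $\sum x_iy_i>0$ we obtain

$$j\le4X\left[1-\frac{\beta\,(\sum x_iy_i)^2}{\sum y_i^2(\beta x_i+\delta_i^2)}\right].\tag{C1}$$

Consequently, $j\le4Xh/(\beta+h)$ whenever some such $y$ satisfies

$$H(y)\equiv(\beta+h)\Big(\sum x_iy_i\Big)^2-\sum y_i^2(\beta x_i+\delta_i^2)\ge0.\tag{C2}$$

Let $e_2=x_1x_2+x_2x_3+x_3x_1$ and $e_3=x_1x_2x_3$. Then

$$\textstyle\sum x_i^2=1-2e_2,\qquad \sum x_i^3=1-3e_2+3e_3,$$

$$\textstyle\sum\delta_i^2=2-6e_2,\qquad \sum x_i\delta_i^2=e_2-9e_3,\qquad \sum x_i^2\delta_i^2=2e_2^2-6e_3.$$

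For the choice $y_i=x_i+k$, these identities give

$$H=h(1+k-2e_2)^2+(4\beta-2)e_2^2-(\beta+2k-6k^2)e_2-2k^2+3(2+6k-\beta)e_3.\tag{C3}$$

For the choice $y_i=3x_i-2x_i^2$, the required sums are

$$\textstyle\sum x_iy_i=1-6e_3>0,\qquad \sum x_iy_i^2=1+e_2-4e_2^2-e_3-20e_2e_3,$$

$$\textstyle\sum y_i^2\delta_i^2=10e_2^2-8e_2^3-22e_3+4e_2e_3-36e_3^2.$$

**The cases $F=1,2,3$.** Here $\beta\le3$, and we take $h=1/2$. Since $(\sum x_iy_i)^2\le\sum x_iy_i^2$, the function $H$ is nonincreasing in $\beta$. It is enough to treat $\beta=3$.

With $z=1-4e_2\le1$, three choices of $y$ give

$$\begin{aligned}
y_i&=1:&2H_0&=-3z,\\
y_i&=x_i+\tfrac13:&2H_1&=-\tfrac16z+\tfrac32z^2+6e_3,\\
y_i&=3x_i-2x_i^2:&2H_2&=\tfrac14z+z^2-\tfrac14z^3-(6+28z)e_3+324e_3^2.
\end{aligned}$$

If $z\le0$, then $H_0\ge0$. If $0<z\le1$, then

$$2(H_1+H_2)=\frac z{12}+\Big(18e_3-\frac{7z}9\Big)^2+z^2\Big(\frac52-\frac{49}{81}-\frac z4\Big)>0,$$

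so at least one of $H_1$ and $H_2$ is positive. Thus Eq. (C2) holds for every state, and

$$j\le\frac{4X}{2\beta+1}=\frac{60X}{8X+9}=j_0.$$

Equality holds for $|F,0\rangle$.

**The case $F=4$.** Here $\beta=77/15$. With $h=4/7$ and $k=2/3$, Eq. (C3) becomes

$$315H=220-2397e_2+6558e_2^2+819e_3.$$

This is positive, because $e_3\ge0$ and $2397^2<4\cdot220\cdot6558$. Hence $j\le80h/(\beta+h)=4800/599$, which completes the proof of Eq. (28).
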